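# Locally finite MV-algebras: a finite equational basis, and no first-order algebraic presentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini and Spada proved that the category of locally finite MV-algebras is not equivalent to a finitely-sorted finitary quasi-variety, but is equivalent to a variety with operations of countable arity. We strengthen both statements. The category is not equivalent to any class of finitely-sorted finitary algebras closed under ultraproducts, and we determine exactly how many sorts, relations and functions a first-order presentation needs. On the other hand, it is equivalent to an explicit variety with finitely many operations, only one of them infinitary, and finitely many equations.

## 1. Introduction

Let $\mathsf{MV}_{\rm lf}$ be the category of locally finite MV-algebras. Mundici [9, Problem 3, p. 235] asked whether it is equivalent to an equational class.

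### Previous results

To our knowledge, the best results on this question are those of Abbadini and Spada [2]. Using the duality of Cignoli, Dubuc and Mundici [3], they proved that $\mathsf{MV}_{\rm lf}$ is

* not equivalent to any finitely-sorted quasi-variety of finitary algebras;
* equivalent to a countably-sorted finitary variety;
* equivalent to a one-sorted variety with operations of at most countable arity.

Their negative result depends on the free algebras of a quasi-variety, so it does not cover general elementary classes. Their positive results come from abstract characterisation theorems and give no axioms.

More is known for two related categories, the dual of compact Hausdorff spaces and metrically complete MV-algebras. Both are equivalent to finitely based infinitary varieties [8, 1], and neither is equivalent to an elementary class [7, 1]. The latter is proved by showing that no faithful functor to sets preserves directed colimits. That method cannot apply to $\mathsf{MV}_{\rm lf}$, whose underlying-set functor does preserve them.

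### New results

Classes of structures are regarded as categories with all homomorphisms as arrows. An *ultraclass* is a class of structures, in a finitary and possibly many-sorted signature, that is closed under isomorphisms and ultraproducts. Quasi-varieties, elementary classes and pseudo-elementary classes are ultraclasses. Constants count as function symbols.

Let $p_0,p_1,\dots$ be the primes. A *supernatural number* is a map $\nu:\omega\to\omega\cup\{\infty\}$, thought of as $\prod p_i^{\nu(i)}$. It is *finite* if $\sum_i\nu(i)<\infty$. Let $S_\nu$ be the MV-algebra of rationals in $[0,1]$ whose denominators divide $\prod p_i^{\nu(i)}$. Let $\mathsf{MV}_\nu$ consist of the locally finite MV-algebras all of whose simple quotients embed in $S_\nu$.

If $\nu$ is constantly $\infty$, then $\mathsf{MV}_\nu=\mathsf{MV}_{\rm lf}$. If $\nu$ is finite, then $\mathsf{MV}_\nu$ is the variety generated by the finite chain $S_\nu$.

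**Theorem A.** *Let $\nu$ be infinite, and let $s\ge1$, $r$, $f$ be cardinals. The following are equivalent.*

1. *$\mathsf{MV}_\nu$ is equivalent to an ultraclass with at most $s$ sorts, $r$ relation symbols and $f$ function symbols.*
2. *The same holds with "elementary class" in place of "ultraclass".*
3. *Either $r$ is infinite, or both $s$ and $f$ are infinite.*

*In particular, $\mathsf{MV}_{\rm lf}$ is not equivalent to any elementary or pseudo-elementary class of finitely-sorted finitary algebras, whatever the number of operations.*

Thus $\mathsf{MV}_\nu$ is equivalent to an ultraclass of finitely-sorted algebras if and only if $\nu$ is finite. The main step is the following theorem, which puts no restriction on the size of the signature.

**Theorem B.** *Let $\nu$ be arbitrary, and let $E$ be an equivalence from $\mathsf{MV}_\nu$ to an ultraclass. Then $EA$ is finite in every sort if and only if $A$ has finitely many maximal ideals.*

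**Theorem C.** *$\mathsf{MV}_{\rm lf}$ is equivalent to the variety of rings with one extra constant, two unary operations and one operation of countable arity that satisfy the ten equations (E1)–(E10) of Section 3. Each $\mathsf{MV}_\nu$ corresponds to a subvariety defined by one further equation.*

Apart from standard facts such as Stone duality and Łoś's theorem, the proofs rely only on the duality of [3].

## 2. Boolean rings with ideals

A *multiset* is a Stone space $X$ with a map $\zeta$ to the supernatural numbers such that every set $O_{ik}=\{x:\zeta(x)(i)\ge k\}$, for $i,k\in\omega$, is open. A morphism is a continuous map $h:X\to Y$ with $\zeta_Y\circ h\le\zeta_X$.

By [3, Theorem 6.8] (see also [9, §8.4]), $\mathsf{MV}_{\rm lf}$ is dually equivalent to the category of multisets. An algebra $A$ corresponds to its space of maximal ideals, with $\zeta$ determined by $A/\mathfrak m\cong S_{\zeta(\mathfrak m)}$.

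Let $\mathsf I$ be the category of unital Boolean rings $A$ equipped with ideals $A_{ik}$, for $i,k\in\omega$, such that
$$A=A_{i0}\supseteq A_{i1}\supseteq A_{i2}\supseteq\cdots\qquad(i\in\omega).$$
Its morphisms are the unital ring homomorphisms $h:A\to A'$ with $h[A_{ik}]\subseteq A'_{ik}$. Let $\mathsf I_\nu$ be the full subcategory where $A_{ik}=0$ whenever $k>\nu(i)$.

The next lemma is a reformulation of the duality. For finite $\nu$, descriptions of this kind go back at least to Di Nola and Lettieri [4].

**Lemma 1.** *$\mathsf{MV}_\nu\simeq\mathsf I_\nu$. In particular, $\mathsf{MV}_{\rm lf}\simeq\mathsf I$.*

*Proof.* Giving $\zeta$ amounts to giving, for each $i$, a chain of open sets $X=O_{i0}\supseteq O_{i1}\supseteq\cdots$. The condition $\zeta_Y\circ h\le\zeta_X$ says that $h^{-1}[O^Y_{ik}]\subseteq O^X_{ik}$ for all $i,k$. The condition $\zeta\le\nu$ says that $O_{ik}=\emptyset$ for $k>\nu(i)$. Under Stone duality, open sets correspond to ideals of the ring of clopen sets. ∎

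Finite objects of $\mathsf I_\nu$ correspond to MV-algebras with finitely many maximal ideals.

For $\mu\le\nu$, let $\mathbf 2_\mu$ be the ring $\{0,1\}$ whose $(i,k)$-th ideal is the whole ring if $k\le\mu(i)$, and zero otherwise. We use the following immediate facts about $\mathsf I_\nu$.

* Products are computed coordinatewise. Every finite object is a finite product of objects $\mathbf 2_\mu$.
* Every object is the directed colimit of its finite subrings, with the induced ideals.
* There is at most one morphism $\mathbf 2_\mu\to A$. It exists exactly when $1\in A_{ik}$ for all $i$ and all $k\le\mu(i)$. So $\mathbf 2_0$ is initial, where $0$ is the zero function.
* Every unital ring homomorphism $A\to\{0,1\}$ is a morphism $A\to\mathbf 2_\nu$. Hence these morphisms separate the elements of $A$.
* The free Boolean ring on $m$ generators, with zero ideals for $k>0$, is free on those generators in $\mathsf I_\nu$. We call it $D_m$.

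## 3. The finite equational basis

Let $\mathsf V$ be the following variety. Its members are associative rings, not assumed commutative or unital, with a constant $e$, unary operations $\sigma,\tau$, and an operation $\delta$ of arity $\omega\times\omega$. We write $\delta\langle t_{ik}\rangle$ for $\delta$ applied to the family whose $(i,k)$-th member is $t_{ik}$. Besides the ring axioms, the equations are:

$$
\begin{array}{llll}
\text{(E1)}& ex=x, &\text{(E6)}& \sigma\tau x=0,\\
\text{(E2)}& xxy=xy, &\text{(E7)}& \delta\langle x_{ik}\rangle\, e=x_{00}\,e,\\
\text{(E3)}& \sigma(xy+z)=x\,\sigma(y)+\sigma(z),\quad &\text{(E8)}& \sigma\delta\langle x_{ik}\rangle=\delta\langle\sigma x_{i,k+1}\rangle,\\
\text{(E4)}& \tau(xy+z)=x\,\tau(y)+\tau(z), &\text{(E9)}& \tau\delta\langle x_{ik}\rangle=\delta\langle\tau x_{i+1,k}\rangle,\\
\text{(E5)}& \tau e=e, &\text{(E10)}& \delta\langle(\tau^i\sigma^kx)\,x\rangle=x .
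\end{array}
$$

Each of (E7)–(E10) is a single equation between infinitary terms, as in the finite bases of [8, 1].

The intended models use the known device of merging sorts into their product with a diagonal operation (see, e.g., [6]). For $A\in\mathsf I$, let $W(A)=\prod_{i,k}A_{ik}$, with coordinatewise addition. Write $x[i,k]$ for the coordinates of $x$, and put
$$(xy)[i,k]=x[0,0]\,y[i,k],\qquad(\sigma x)[i,k]=x[i,k+1],\qquad\delta\langle x_{jl}\rangle[i,k]=x_{ik}[i,k],$$
$$e[i,0]=1,\qquad(\tau x)[i,0]=x[i+1,0],\qquad e[i,k]=(\tau x)[i,k]=0\quad(k>0).$$

These operations are well defined because the $A_{ik}$ are ideals, decrease with $k$, and equal $A$ for $k=0$. The ring axioms and (E1)–(E9) follow by comparing coordinates. Equation (E10) follows from $(\tau^i\sigma^kx)[0,0]=x[i,k]$ and idempotence in $A$. So $W:\mathsf I\to\mathsf V$ is a functor, acting coordinatewise on morphisms.

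**Proof of Theorem C.** We construct a quasi-inverse $C$ of $W$. Let $R\in\mathsf V$.

By (E1), $(xe)(ye)=xye$, so $Re=\{xe:x\in R\}$ is a subring with two-sided identity $e$. By (E2), it is Boolean. By (E1), (E3) and (E4), the maps $\sigma$ and $\tau$ are additive and commute with left multiplications. Define
$$\kappa_{ik}:R\to Re,\qquad\kappa_{ik}(x)=(\tau^i\sigma^kx)\,e .$$
These maps are additive. Using also (E5) and (E6), we get
$$
\begin{gathered}
\kappa_{ik}(xy)=\kappa_{00}(x)\,\kappa_{ik}(y),\qquad\kappa_{ik}(\sigma x)=\kappa_{i,k+1}(x),\\
\kappa_{i0}(e)=e,\qquad\kappa_{i0}(\tau x)=\kappa_{i+1,0}(x),\qquad\kappa_{ik}(e)=\kappa_{ik}(\tau x)=0\quad(k>0).
\end{gathered}\tag{1}
$$
Applying (E8) $k$ times and (E9) $i$ times gives $\tau^i\sigma^k\delta\langle x_{jl}\rangle=\delta\langle\tau^i\sigma^kx_{j+i,l+k}\rangle$, where the families are indexed by $(j,l)$. By (E7),
$$\kappa_{ik}(\delta\langle x_{jl}\rangle)=\kappa_{ik}(x_{ik}).\tag{2}$$

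By (1), the images $\kappa_{ik}[R]$ are ideals of $Re$, decrease with $k$, and equal $Re$ for $k=0$. They make $Re$ an object $C(R)$ of $\mathsf I$, functorially in $R$. By (1) and (2), the map
$$\kappa=(\kappa_{ik})_{i,k}:R\to W(C(R))$$
is a homomorphism, and it is natural in $R$. By (2), it is surjective.

Suppose $\kappa(x)=0$. Then $(\tau^i\sigma^kx)\,x=\kappa_{ik}(x)\,x=0$ for all $i,k$, so $x=\delta\langle0\rangle$ by (E10). Taking $x=0$ in (E10) shows that $\delta\langle0\rangle=0$. Hence $\kappa$ is injective, and so is an isomorphism.

Conversely, for $A\in\mathsf I$, the map $x\mapsto x[0,0]$ is a natural ring isomorphism $W(A)e\to A$. It sends $\kappa_{ik}(x)$ to $x[i,k]$, so it maps the $(i,k)$-th ideal onto $A_{ik}$. Thus $C(W(A))\cong A$. Therefore $\mathsf V\simeq\mathsf I\simeq\mathsf{MV}_{\rm lf}$.

Finally, let $t_{ik}$ be the variable $x$ if $k>\nu(i)$, and $0$ otherwise. Then $W(A)$ satisfies $\delta\langle t_{ik}\rangle=0$ exactly when $A\in\mathsf I_\nu$. ∎

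**Remark.** The $\kappa_{ik}$ are finitary terms that jointly separate elements. By (2), a map between members of $\mathsf V$ that preserves the finitary operations therefore preserves $\delta$. So $\mathsf{MV}_{\rm lf}$ is equivalent to a product-closed class of one-sorted algebras in a finite, finitary signature. Thus "ultraproducts" cannot be replaced by "products" in Theorem A.

## 4. Ultraclasses equivalent to $\mathsf I_\nu$

Fix $\nu$, an ultraclass $\mathsf K$ and an equivalence $E:\mathsf I_\nu\to\mathsf K$. We do not assume that $E$ respects ultraproducts, or that products in $\mathsf K$ are Cartesian products.

The plan is as follows. We find a copy of the Boolean ring $A$ inside $EA$, defined by a possibly infinite set of formulas. If no single formula suffices, compactness produces an element that behaves like an infinite series $\sum c_nb_n$. This will contradict the fact that every element comes from a finite object.

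### 4.1. Ultraproducts

Empty sorts are allowed: elements $[x_j]_j$ of an ultraproduct $\prod_uM_j$ are represented by families defined for $u$-almost all $j$. We write $M^u$ for an ultrapower, $h^u$ for the ultrapower of a homomorphism, and $d=d_M:M\to M^u$ for the diagonal embedding. If $M$ is finite in every sort, then $d$ is an isomorphism.

By Łoś's theorem, compactness holds in two forms. A set of formulas that is finitely satisfiable in $\mathsf K$ is satisfiable in $\mathsf K$. A set of formulas with parameters in $M$ that is finitely satisfiable in $M$ is satisfiable in an ultrapower of $M$.

The next lemma is due to Richter [10] for elementary classes. We include a proof for ultraclasses.

**Lemma 2.** *Directed colimits in $\mathsf K$ are the usual directed colimits of structures. Consequently, each element of any $N\in\mathsf K$ lies in the image of a homomorphism $EG\to N$ with $G$ finite.*

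*Proof.* Let $(M_i,t_{ij})$ be a directed system in $\mathsf K$, with colimit $P$ in $\mathsf K$ and usual colimit $L$. Choose an ultrafilter $u$ on the index set containing all sets $\{j:j\ge i\}$, and put $Q=\prod_uM_j$. The maps $q_i:M_i\to Q$, $x\mapsto[t_{ij}x]_j$, form a cocone. They induce an embedding $q:L\to Q$ and a homomorphism $h:P\to Q$.

Consider the two homomorphisms $d_Q$ and $\prod_uq_j$ from $Q$ to $Q^u$. They agree after composition with each $q_i$. Since $Q^u\in\mathsf K$, they agree after composition with $h$. If they agree at $x=[x_j]_j$, then $x=q_j(x_j)$ for almost all $j$, so $x\in q[L]$.

Hence $h$ factors through $q$, giving a homomorphism $P\to L$ compatible with the cocones. By the two universal properties, it is inverse to the canonical map $L\to P$.

The last assertion follows because every object of $\mathsf I_\nu$ is a directed colimit of finite objects. ∎

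**Lemma 3.** *Let $\alpha=d_{M^u}$ and $\beta=(d_M)^u$, both maps $M^u\to(M^u)^u$. Then $\alpha d=\beta d$, and every homomorphism $h:P\to M^u$ with $\alpha h=\beta h$ factors through $d:M\to M^u$.*

*Proof.* For $x=[x_j]_j$, the equality $\alpha(x)=\beta(x)$ says that $x=d(x_j)$ for almost all $j$. This holds exactly when $x\in d[M]$. Since $d$ is an embedding, the claim follows. ∎

### 4.2. The Boolean ring inside a structure

For $b\in A\in\mathsf I_\nu$, let $\hat b:D_1\to A$ send the generator to $b$. The morphisms $\hat0,\hat1:D_1\to\mathbf 2_\nu$ are distinct. So there is an element $a$ of $ED_1$, in some sort, at which $E\hat0$ and $E\hat1$ differ. Define
$$\iota_A:A\to EA,\qquad\iota_A(b)=(E\hat b)(a).$$
This map is natural in $A$. It is injective for $A=\mathbf 2_\nu$. It is therefore injective for all $A$, since morphisms to $\mathbf 2_\nu$ separate elements.

We identify $A$ with its image, so that $a$ is the generator of $D_1$. As $E$ is an equivalence, every $M\in\mathsf K$ now has a distinguished subset $B(M)$ with a Boolean ring structure, and $B(EA)=A$. Every homomorphism $M\to N$ restricts to a unital ring homomorphism $B(M)\to B(N)$, and is determined by that restriction.

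The elements $0,1$ of $B(\prod_uM_j)$ are $[0]_j$ and $[1]_j$. Indeed, the homomorphisms $E\mathbf 2_0\to M_j$ induce a homomorphism $E\mathbf 2_0\to\prod_uM_j$, and it preserves $0$ and $1$. So we may add constants for $0$ and $1$ to the signature without affecting the homomorphisms or the closure under ultraproducts. We do so.

Let $g_1,g_2,g_3$ be the generators of $D_3$. Define two sets of positive existential formulas:

* $\Phi(x)$ consists of those true of $a$ in $ED_1$;
* $\Theta(c,b,y,z)$ consists of those true of $(g_1,g_2,g_3,g_1g_2+g_3)$ in $ED_3$.

Both sets are closed under conjunction, and their members are preserved by homomorphisms. We write $\varphi(M)$ for the set defined by $\varphi$ in $M$.

**Lemma 4.** *In every $M\in\mathsf K$, the realisations of $\Phi$ are the elements of $B(M)$. The realisations of $\Theta$ are the tuples $(c,b,y,cb+y)$ with $c,b,y\in B(M)$.*

*Proof.* Let $\bar a$ be a finite tuple in $D_m\subseteq ED_m$ that includes the generators. By freeness, it suffices to prove the following: a tuple $\bar x$ in $M$ satisfies all positive existential formulas true of $\bar a$ if and only if $\bar x=h(\bar a)$ for some homomorphism $h:ED_m\to M$.

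The "if" direction is clear. Conversely, the hypothesis says that the positive atomic diagram of $ED_m$, with $\bar a$ interpreted as $\bar x$, is finitely satisfiable in $M$. So there is a homomorphism $h:ED_m\to M^u$ with $h(\bar a)=d(\bar x)$, for some $u$. The maps $\alpha h$ and $\beta h$ of Lemma 3 agree on the generators of $D_m$, so they are equal. Hence $h$ factors through $d$. ∎

In particular, $B(M)\subseteq\varphi(M)$ for all $\varphi\in\Phi$. We say that $\varphi$ *defines $B$ in $M$* if equality holds.

**Lemma 5.** *There is $\theta\in\Theta$, and for each $\varphi\in\Phi$ there is $\varphi^+\in\Phi$, such that the following hold in every $M\in\mathsf K$.*

* **(a)** *If $\theta(c,b,y,z)$ and $\theta(c,b,y',z)$, then $y=y'$.*
* **(b)** *If $\theta(c,0,y,z)$, then $y=z$.*
* **(c)** *If $\theta(c,1,y,z)$ and $y,z\in B(M)$, then $c\in B(M)$.*
* **(d)** *If $c,b,y\in\varphi^+(M)$, then $\theta(c,b,y,z)$ for some $z\in\varphi(M)$.*

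*Proof.* Consider (a), (b) and the implication
$$\theta(c,1,y,z)\wedge\theta(c',1,y,z)\ \Longrightarrow\ c=c'.$$
By Lemma 4, all three hold throughout $\mathsf K$ when $\theta$ is replaced by the whole set $\Theta$. By compactness, they hold for a single $\theta\in\Theta$.

If $y,z\in B(M)$, then $\theta(z-y,1,y,z)$ holds. So the displayed implication gives (c).

By Lemma 4 again, $\Phi(c)\cup\Phi(b)\cup\Phi(y)$ implies $\exists z\,(\varphi(z)\wedge\theta(c,b,y,z))$ throughout $\mathsf K$. Compactness gives $\varphi^+$. ∎

Think of $\theta$ as extending the relation $z=cb+y$ slightly beyond $B(M)$. In the next lemma, $y_n$ plays the role of $\sum_{m\ge n}c_mb_m$.

**Lemma 6 (summation).** *Let $\varphi_0,\varphi_1,\dots\in\Phi$, where $\varphi_{n+1}$ implies $\varphi_n^+$. Let $N\in\mathsf K$, $c_n\in\varphi_n^+(N)$ and $b_n\in B(N)$. Then some ultrapower $N^u$ has elements $y_n\in\varphi_n(N^u)$ such that*
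$$\theta(dc_n,db_n,y_{n+1},y_n)\qquad\text{for all }n.$$

*Proof.* Given $m$, put $y_m=0\in\varphi_m(N)$. Use Lemma 5(d) to choose successively $y_{m-1},\dots,y_0$ with $y_n\in\varphi_n(N)$ and $\theta(c_n,b_n,y_{n+1},y_n)$. So the required conditions are finitely satisfiable in $N$. ∎

## 5. Proof of Theorem B

**Proposition 7.** *Let $F\in\mathsf I_\nu$ be finite and $M=EF$. Suppose that every diagonal $d:M\to M^u$ has a left inverse in $\mathsf K$. Then some $\varphi\in\Phi$ defines $B$ in $M$, and $M$ is finite in every sort.*

*Proof.* Suppose that no member of $\Phi$ defines $B$ in $M$. Start with any $\varphi_0\in\Phi$. Given $\varphi_n$, choose $c_n\in\varphi_n^+(M)\setminus B(M)$. Then choose $\varphi_{n+1}\in\Phi$, implying $\varphi_n^+$, such that
$$\text{no }y,z\in\varphi_{n+1}(M)\text{ satisfy }\theta(c_n,1,y,z).\tag{3}$$
Such a formula exists. Otherwise $\Phi(y)\cup\Phi(z)\cup\{\theta(c_n,1,y,z)\}$ would be realised in an ultrapower of $M$. By Lemmas 4 and 5(c), $dc_n$ would realise $\Phi$. Then $c_n$ would realise $\Phi$, contrary to $c_n\notin B(M)$.

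Let $A$ be the power of $F$ indexed by the sequences $t\in\{0,1\}^\omega$, with projections $\pi_t$ and diagonal $j:F\to A$. Define $b_n\in A$ by $\pi_t(b_n)=t(n)$. Apply Lemma 6 to $N=EA$ and the elements $(Ej)(c_n)$ and $b_n$. This gives elements $y_n\in N^u$.

Let $\rho:M^u\to M$ be a left inverse of $d$, and put
$$h_t=\rho\circ(E\pi_t)^u:N^u\to M.$$
Since $h_t\circ d=E\pi_t$, we have
$$h_t(y_n)\in\varphi_n(M),\qquad\theta\big(c_n,\,t(n),\,h_t(y_{n+1}),\,h_t(y_n)\big)\qquad\text{for all }n.\tag{4}$$

We claim that $t\mapsto h_t(y_0)$ is injective. Suppose $h_t(y_0)=h_{t'}(y_0)$ with $t\ne t'$. Let $n$ be the first place where $t$ and $t'$ differ, say with $t(n)=0$ and $t'(n)=1$. By (4), Lemma 5(a) and induction, $h_t(y_n)=h_{t'}(y_n)$. Call this element $z$. By Lemma 5(b), $z=h_t(y_{n+1})\in\varphi_{n+1}(M)$. But (4) also gives $\theta(c_n,1,h_{t'}(y_{n+1}),z)$, with $h_{t'}(y_{n+1})\in\varphi_{n+1}(M)$. This contradicts (3) and proves the claim.

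By Lemma 2, $y_0$ lies in the image of a homomorphism $EG\to N^u$ with $G$ finite. The set $\hom(EG,M)\cong\hom(G,F)$ is finite. So $y_0$ has only finitely many images under homomorphisms $N^u\to M$, contradicting the claim.

Hence some $\varphi\in\Phi$ defines $B$ in $M$. As $\varphi(M)$ is finite, Łoś's theorem shows that $B(M^u)\subseteq\varphi(M^u)$ is finite for every ultrafilter $u$. So every ultrapower of $M$ is isomorphic to $EF'$ for some finite $F'$.

There is only a set of finite objects up to isomorphism, so the ultrapowers of $M$ have bounded cardinality. An infinite set has arbitrarily large ultrapowers. Therefore every sort of $M$ is finite. ∎

**Proof of Theorem B.** By Lemma 1, we must show that $EF$ is finite in every sort exactly when $F\in\mathsf I_\nu$ is finite. One direction holds because $F$ embeds in a sort of $EF$.

For the other, we verify the hypothesis of Proposition 7 for $M=EF$, in four steps. Fix $u$, and choose $A$ with $M^u\cong EA$. In the first three steps, $F$ has no endomorphism but the identity, so it suffices to find any morphism $A\to F$.

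*Step 1: $F=\mathbf 2_\nu$.* Since $d$ is injective, $0\ne1$ in $A$. So there is a morphism $A\to\mathbf 2_\nu$.

For finite $k\le\nu(i)$, let $\nu[i,k]$ be $\nu$ with its value at $i$ replaced by $k$.

*Step 2: $F=\mathbf 2_{\nu[i,k]}$ with $k<\nu(i)$.* The diagonal gives a morphism $F\to A$. Suppose $1\in A_{i,k+1}$, and put $F'=\mathbf 2_{\nu[i,k+1]}$. Then there is a morphism $F'\to A$, and hence a homomorphism $h:EF'\to M^u$.

There is at most one morphism from $F'$ to any object, so $\alpha h=\beta h$. Lemma 3 now yields a morphism $F'\to F$, but no such morphism exists. Thus $A_{i,k+1}$ is a proper ideal. A unital ring homomorphism $A\to\{0,1\}$ that vanishes on it is a morphism $A\to F$.

By Proposition 7, the structures in Steps 1 and 2 are finite in every sort. Their diagonals are therefore isomorphisms.

*Step 3: $F=\mathbf 2_\mu$ with $\mu\le\nu$.* The morphism $F\to\mathbf 2_\nu$ induces a homomorphism
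$$M^u\to(E\mathbf 2_\nu)^u\cong E\mathbf 2_\nu,$$
which corresponds to a morphism $\gamma:A\to\mathbf 2_\nu$. Whenever $\mu(i)<\nu(i)$, this homomorphism factors through $(E\mathbf 2_{\nu[i,\mu(i)]})^u\cong E\mathbf 2_{\nu[i,\mu(i)]}$. So $\gamma$ vanishes on $A_{i,\mu(i)+1}$ for every such $i$. Hence $\gamma$ is a morphism $A\to\mathbf 2_\mu$. By Proposition 7, $E\mathbf 2_\mu$ is finite in every sort.

*Step 4: $F$ is any finite object.* Then $M$ is a product, in the category $\mathsf K$, of finitely many structures $M_l=E\mathbf 2_{\mu_l}$. Let $q_l$ be the projections. By Step 3, there is $\rho:M^u\to M$ with $q_l\rho=d_{M_l}^{-1}\circ q_l^u$ for all $l$. Then $q_l\rho d=q_l$ for all $l$, so $\rho d$ is the identity. ∎

The proof also shows that, for each finite $F$, some $\varphi\in\Phi$ defines $B$ in $EF$.

## 6. Proof of Theorem A

Now let $\nu$ be infinite. Choose finite supernatural numbers $\nu_0\le\nu_1\le\cdots$ with supremum $\nu$, and put $\nu_\infty=\nu$. For $k\le\infty$, let
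$$F_k=\mathbf 2_0\times\mathbf 2_{\nu_k},\qquad M_k=EF_k.$$
All the $F_k$ have the same four-element underlying ring. For $k\le l$, the identity map is a morphism $F_k\to F_l$. Let $t_{kl}:M_k\to M_l$ be its image under $E$.

The object $F_\infty$ is the colimit of the $F_k$ with $k<\infty$. By Lemma 2, $M_\infty$ is the usual colimit of the $M_k$. Since $\nu_k\ne\nu$ for $k<\infty$,
$$\text{no }t_{k\infty}\text{ with }k<\infty\text{ is an isomorphism.}\tag{5}$$

The factor $\mathbf 2_0$ is included so that there are morphisms $F_k\to\mathbf 2_0\to F_l$ for all $k$ and $l$.

**Proposition 8.** *A single $\varphi\in\Phi$ defines $B$ in every $M_k$, $k\le\infty$.*

*Proof.* Suppose not. By Section 5 and closure under conjunction, any finitely many of the $M_k$ have a common formula in $\Phi$ defining $B$.

Choose $\varphi_0\in\Phi$ defining $B$ in $M_\infty$. Suppose $\varphi_n$ and $k_0<\dots<k_{n-1}$ have been chosen, where we set $k_{-1}=-1$. Take $\psi\in\Phi$ that implies $\varphi_n^+$ and defines $B$ in $M_\infty$ and in all $M_k$ with $k\le k_{n-1}$. By assumption, $\psi$ fails to define $B$ in some $M_{k_n}$, and necessarily $k_{n-1}<k_n<\infty$. So we can choose
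$$c_n\in\varphi_n^+(M_{k_n})\setminus B(M_{k_n}).$$
Then choose $\varphi_{n+1}\in\Phi$ that implies $\varphi_n^+$ and defines $B$ in $M_{k_n}$.

Let $A=\prod_nF_{k_n}$, with projections $\pi_n$. Each $\pi_n$ has a section $j_n$, whose other components are the morphisms $F_{k_n}\to\mathbf 2_0\to F_{k_m}$. Let $b_n\in A$ have coordinate $1$ at $n$ and $0$ elsewhere. Apply Lemma 6 to $N=EA$ and the elements $(Ej_n)(c_n)$ and $b_n$, obtaining elements $y_n\in N^u$. By Theorem B we may define
$$h_n=d^{-1}\circ(E\pi_n)^u:N^u\to M_{k_n},\qquad z_n=h_n(y_0)\in\varphi_0(M_{k_n}).$$

For $m<n$ we have $\pi_n(b_m)=0$, so Lemma 5(b) gives $h_n(y_m)=h_n(y_{m+1})$. Thus $z_n=h_n(y_n)$, and $\theta(c_n,1,h_n(y_{n+1}),z_n)$ holds. Here $h_n(y_{n+1})\in\varphi_{n+1}(M_{k_n})=B(M_{k_n})$, whereas $c_n\notin B(M_{k_n})$. By Lemma 5(c),
$$z_n\notin B(M_{k_n})\qquad\text{for every }n.\tag{6}$$

By Lemma 2, $y_0$ lies in the image of some $h:EG\to N^u$ with $G$ finite. Write $h_nh=E\gamma_n$, where $\gamma_n:G\to F_{k_n}$. There is an infinite set $J$ of indices for which the $\gamma_n$ have the same underlying map. Let $m=\min J$. Then
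$$z_n=t_{k_mk_n}(z_m)\qquad(n\in J).$$

The image of $z_m$ in $M_\infty$ lies in $\varphi_0(M_\infty)=B(M_\infty)$. So it equals the image of some $b\in B(M_{k_m})$. Since $M_\infty$ is the usual directed colimit, $z_m$ and $b$ already have the same image in $M_{k_n}$ for all large $n\in J$. For such $n$ we get $z_n\in B(M_{k_n})$, contradicting (6). ∎

**Proposition 9.** *Let $u$ be a nonprincipal ultrafilter on $\omega$. For each sort, $t_{k\infty}$ is bijective on that sort for $u$-almost all $k$. For each relation symbol, $t_{k\infty}$ reflects that relation for $u$-almost all $k$.*

*Proof.* Let $N=\prod_uM_k$, and put
$$t=\textstyle\prod_ut_{k\infty}:N\to M_\infty^u,\qquad\rho=d^{-1}t:N\to M_\infty .$$
The maps $M_k\to N$, $x\mapsto[t_{kl}x]_l$, form a cocone. They induce $\lambda:M_\infty\to N$ with $\rho\lambda=\mathrm{id}$.

With $\varphi$ as in Proposition 8, we have $B(N)\subseteq\varphi(N)=\prod_uB(M_k)$. So $B(N)$ has at most four elements. The four-element ring $B(M_\infty)$ is a retract of it via $\lambda$ and $\rho$, so $\lambda\rho$ is the identity on $B(N)$. Homomorphisms are determined by their restrictions to $B$, so $\lambda\rho=\mathrm{id}$. Hence $t$ is an isomorphism.

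If injectivity or surjectivity on a given sort, or reflection of a given relation, failed for almost all $t_{k\infty}$, then a choice of witnesses would give the same failure for $t$. ∎

**Proof of Theorem A.**

*(1)⇒(3).* Let $\mathsf K$ be as in (1), and suppose (3) fails. Then there are finitely many relation symbols, and either finitely many sorts or finitely many function symbols. Adding the constants $0,1$ does not change this.

Suppose there are finitely many sorts. By Proposition 9, some $t_{k\infty}$ with $k<\infty$ is bijective on all sorts and reflects all relations. It is then an isomorphism, contradicting (5).

Suppose instead that there are finitely many function symbols. Call a sort *idle* if it occurs in the type of no function or relation symbol. Only finitely many sorts are not idle. Fix an idle sort and $k\le\infty$.

* If the sort is empty in $E\mathbf 2_0$, it is empty in $M_k$, because there is a homomorphism $M_k\to E\mathbf 2_0$.
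* Otherwise it is a singleton in $M_k$. Indeed, there is exactly one homomorphism $E\mathbf 2_0\to M_k$, and a homomorphism may be changed arbitrarily on an idle sort.

So every $t_{k\infty}$ is bijective on the idle sorts. Applying Proposition 9 to the remaining sorts and to the relations again contradicts (5).

*(3)⇒(2).* By Lemma 1, it suffices to present $\mathsf I_\nu$.

If $r$ is infinite, use one sort and no function symbols. Take relation symbols for the graphs of the ring operations and constants, and a unary predicate for each $A_{ik}$. The definition of $\mathsf I_\nu$ is first-order in this signature, and the homomorphisms are the morphisms of $\mathsf I_\nu$.

If $s$ and $f$ are infinite, use no relation symbols. Take one sort for the ring $A$ and, for each $(i,k)$, a sort $X_{ik}$ with a function $X_{ik}\to A$. First-order axioms say that these functions are injective and that their images make $A$ an object of $\mathsf I_\nu$. A unital ring homomorphism extends to the other sorts exactly when it preserves these images, and the extension is unique. So this elementary class is equivalent to $\mathsf I_\nu$.

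*(2)⇒(1).* This is Łoś's theorem. ∎
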